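\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Nm{N}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Spec{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Symmetric Spectral Representations over Real Fields]{Symmetric Spectral Representations of Bivariate Polynomials over Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

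\begin{document}

\begin{abstract}
Hanselka proved that over a real closed field $k$ every real rooted polynomial $f\in k[x,t]$ is the characteristic polynomial of a symmetric matrix over $k[x]$. We determine all real fields for which this is true: they are the hereditarily Pythagorean fields with at most two orderings. The Helton--Vinnikov Theorem holds over exactly the same fields. Over a real number field we show that $f^4$ is always such a characteristic polynomial and that the exponent $4$ cannot be lowered. In particular, every rational hyperbolic plane curve of degree $n$, smooth or not, has a rational linear matrix inequality of size $4n$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a real field, i.e., a field that can be ordered. A polynomial $f\in k[x,t]$ is \emph{real rooted} if it is monic in $t$ and $f(a,t)$ splits over $R$ for every real closure $R$ of $k$ and every $a\in R$. A \emph{symmetric spectral representation} of $f$ is a symmetric matrix $M$ over $k[x]$ with $f=\det(tI-M)$. Only real rooted polynomials can have one, and Hanselka \cite[Theorem~1]{Han} proved that all of them do if $k$ is real closed. Our main result gives the exact range of his theorem.

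\begin{mthm}\label{thm:main}
Let $k$ be a real field. Every real rooted $f\in k[x,t]$ has a symmetric spectral representation over $k[x]$ if and only if $k$ is hereditarily Pythagorean and has at most two orderings.
\end{mthm}

A real field is \emph{hereditarily Pythagorean} if in each of its real finite extensions all sums of squares are squares. By Becker \cite[Chapter~III]{Bec} this holds if and only if every nonreal finite extension contains $\sqrt{-1}$, which is the form we use, and also if and only if every sum of squares in $k(x)$ is a sum of two squares.

The theorem applies to $\R((s))$, and to the intersection of any two real closures of a field inside a fixed algebraic closure. The polynomials $t^2-g(x)$ show at once that $k$ has to be hereditarily Pythagorean. They do not detect the second condition. For instance, over $\R((s_1))((s_2))$ every real rooted polynomial of degree two in $t$ has a representation, but an explicit quartic has none. Nonreal fields are easy to treat, see Remark~\ref{rem:nonreal}.

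\subsection*{Representations of Powers}

Where Theorem~\ref{thm:main} fails one has to admit larger matrices. Krakowski \cite{Krak} showed that a real rooted polynomial with coefficients in a field has a power that is the characteristic polynomial of a symmetric matrix. Over a Dedekind domain such as $k[x]$, Bass, Estes and Guralnick \cite{BEG} showed that a real rooted polynomial divides such a characteristic polynomial. Kummer \cite{Kum} did the same for strictly real rooted polynomials over integral domains.

Call $r\geq1$ an \emph{exponent for $k$} if $f^r$ has a symmetric spectral representation over $k[x]$ for every real rooted $f\in k[x,t]$. For number fields we find the best one.

\begin{mthm}\label{thm:number}
The least exponent for any real number field is $4$. The exponents for $\Q$ are exactly the multiples of $4$.
\end{mthm}

For other fields a simpler argument gives the least exponent up to a factor of two. Recall that the \emph{Pythagoras number} of a field is the least $p\leq\infty$ such that every sum of squares is a sum of $p$ squares.

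\begin{mthm}\label{thm:powers}
Let $k$ be a real field and $p$ the Pythagoras number of $k(x)$. Every real rooted $f\in k[x,t]$ has a power with a symmetric spectral representation over $k[x]$. If $p=\infty$, there is no exponent for $k$. Otherwise let $\nu$ be the least power of two with $\nu\geq p$. Then $\nu$ is an exponent for $k$, and every exponent is a multiple of $\nu/2$.
\end{mthm}

So the least exponent is $\nu/2$ or $\nu$. By Theorem~\ref{thm:main} both cases occur for $p=2$, so the Pythagoras number does not determine it. Theorems~\ref{thm:main} and~\ref{thm:number} decide between the two values for all hereditarily Pythagorean fields and all real number fields. We do not decide between them in general.

\subsection*{Application to Hyperbolic Polynomials}

Call a form $F\in k[x,y,z]$ \emph{hyperbolic} with respect to $e\in k^3$ if $F(e)=1$ and $F(te-a)$ splits over $R$ for every real closure $R$ of $k$ and every $a\in R^3$. By a \emph{pencil} we mean a symmetric matrix of linear forms in $k[x,y,z]$. For $k=\R$, part (a) below is the Lax conjecture, which was proved by Helton and Vinnikov \cite{HV}. Algebraic proofs are given in \cite{Han,HK}.

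\begin{mthm}\label{thm:lax}
Let $k$ be a real field.
\begin{enumerate}[(a)]
\item If $k$ is hereditarily Pythagorean with at most two orderings, every hyperbolic ternary form over $k$ is the determinant of a pencil $\Lambda$ with $\Lambda(e)=I$.
\item Otherwise there is a hyperbolic ternary form over $k$ that is not proportional to the determinant of any pencil $\Lambda$ with $\Lambda(e)$ positive definite in all orderings of $k$.
\item If $k$ is a number field, every hyperbolic ternary form $F$ over $k$ satisfies $F^4=\det\Lambda$ for a pencil with $\Lambda(e)=I$. This is false for every smaller power.
\end{enumerate}
\end{mthm}

For $k=\Q$ and $\deg F=n$, part (c) describes the hyperbolicity cone of $F$ by a rational linear matrix inequality of size $4n$. The closest earlier result we know is due to Kummer, Naldi and Plaumann \cite{KNP}. They obtain a rational inequality under a smoothness hypothesis, from a construction of size up to $n(n+1)/2$ whose determinant has extra factors. For symmetric determinantal representations over global fields without a definiteness condition see Ishitsuka and Ito \cite{II}.

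\subsection*{Sketch of the Proofs}

As in \cite{Han}, we use Bender's method \cite{Ben} of rescaling a trace form. Let $X$ be the smooth projective curve of an irreducible real rooted $f$.

\medskip
(1)\quad To represent $f$ we need a sum of squares $c$ on $X$ such that the differential $c\,dx$ has an even divisor. Half of this divisor is a \emph{definite theta characteristic}. Over a real closed field Hanselka finds one by dividing by two in the Jacobian $J$. This step leaves the ground field in general.

\medskip
(2)\quad For each real closure of $k$ the definite theta characteristics contain a coset of a Lagrangian subspace of $J[2]$, and none of them has a section. The Riemann--Mumford relation then forces any \emph{two} such cosets to meet. For the fields of Theorem~\ref{thm:main} two complex conjugations generate the Galois group up to odd index, so a common element descends to $k$.

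\medskip
(3)\quad Three orderings can be incompatible. On a suitable curve of genus two each ordering matches the six Weierstrass points in pairs, and a definite theta characteristic selects one point of every pair. We arrange that the three matchings contain a triangle.

\medskip
(4)\quad To represent $f^4$ over a number field we may allow $c\,dx$ to have odd order at points where $-1$ is a sum of two squares. This is a condition at the real and dyadic places. We meet it by showing that the canonical class of a $p$-adic curve with a point of odd degree is a norm from every quadratic extension. An elliptic curve with a twist of rank zero excludes the smaller exponents.

\subsection*{Reader's Guide}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:trace} relates representations of $f^r$ to forms of rank $r$ on $X$. Steps (2) and (3) are carried out in Sections~\ref{sec:theta} and~\ref{sec:obstructions}, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Theorem~\ref{thm:powers} is proved in Section~\ref{sec:powers} and Theorem~\ref{thm:number} in Section~\ref{sec:number}. Section~\ref{sec:hyperbolic} treats hyperbolic forms.

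\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise $k$ is a real field, $\bar k$ its algebraic closure and $i=\sqrt{-1}$. An element of a real field is \emph{totally positive} if it is positive in all orderings, or equivalently a nonzero sum of squares. Its value under a discrete valuation with real residue field is even.

\subsection*{Quadratic forms}
We write $\qf{a_1,\dots,a_n}$ for a diagonal form and $r\times\varphi$ for the orthogonal sum of $r$ copies of $\varphi$. We need the following facts, in characteristic different from two. For the first two see \cite[Chapters VI, VIII, X]{Lam}, and for the third \cite[Theorem~6.3.3]{Sch}.
\begin{enumerate}[(Q1)]
\item (Pfister) Let $r$ be a power of two. If $r\times\qf1$ is isotropic, it is hyperbolic. If $a\neq0$ is a sum of $r$ squares, then $r\times\qf a\cong r\times\qf1$. The order of a torsion element in the Witt ring of a field is a power of two.
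\item (Springer) Let $\varphi_1,\varphi_2$ be diagonal forms with unit entries over a complete discretely valued field with uniformizer $\pi$. The Witt classes of their residue forms depend only on the Witt class of $\varphi_1\perp\pi\varphi_2$, and they determine it.
\item (Harder) A unimodular symmetric bilinear form on a free $k[x]$-module of finite rank has an orthogonal basis with diagonal entries in $k^\times$.
\end{enumerate}

\subsection*{Theta characteristics}
Consider a smooth connected projective curve over an algebraically closed field of characteristic zero, with Jacobian $J$. A \emph{theta characteristic} is a divisor class $\theta$ such that $2\theta$ is the canonical class. Let $e_2\colon J[2]\times J[2]\to\F_2$ be the Weil pairing, which is nondegenerate. The Riemann--Mumford relation \cite{Mum} states that
\begin{equation}\label{eq:RM}
h^0(\theta)+h^0(\theta+\eta)+h^0(\theta+\eta')+h^0(\theta+\eta+\eta')\equiv e_2(\eta,\eta')\pmod 2
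\end{equation}
for all $\eta,\eta'\in J[2]$.

\subsection*{The curve of a real rooted polynomial}
Monic factors of real rooted polynomials are real rooted, and representations of the factors combine to a block diagonal matrix. So in existence proofs we may take $f$ irreducible. For irreducible real rooted $f$ we use the following notation:
\begin{itemize}
\item $n=\deg_tf$, $A=k[x]$, $K=k(x)$ and $L=K[t]/(f)$,
\item $B$ is the integral closure of $A$ in $L$,
\item $\Delta=\{u\in L\mid \Tr_{L|K}(uB)\subseteq A\}$ is the codifferent,
\item $X$ is the smooth projective curve with function field $L$, and $H$ is the pole divisor of $x$ on $X$.
\end{itemize}
A closed point $Q\in X$ has residue field $k(Q)$ and valuation $v_Q$. It is \emph{real} if $k(Q)$ is real, and \emph{finite} if it lies in $\Spec B$. For finite $Q$ with ramification index $e_Q$ over $A$ we have
\[
v_Q(dx)=e_Q-1=-v_Q(\Delta).
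\]

By Tarski's Transfer Principle, $f(a,t)$ splits over $R$ for every real closed field $R\supseteq k$ and every $a\in R$. In particular $L$ has $n$ embeddings into each real closure of $K$. Hence a form $\varphi$ over $L$ is positive definite in all orderings of $L$ if and only if $\Tr_{L|K}\varphi$ is positive definite in all orderings of $K$.

\begin{lem}\label{lem:unramified}
The map $x\colon X\to\PP^1$ is unramified at all real points, and all points above $\infty$ are real. In particular $v_Q(c\,dx)$ is even if $Q$ is real and $c\in L$ is totally positive.
\end{lem}
\begin{proof}
Let $P\in\PP^1$ be a real closed point and $R$ a real closure of $k(P)$. The completion $k(P)((z))$ of $K$ at $P$ lies in $R((z))$. Under every homomorphism from $R((z))$ to a real closed field the image of $f$ splits. By \cite[Lemma~3.4]{Han}, such a polynomial splits over $R((z))$. So all points above $P$ are unramified and real. A real point $Q$ lies above some such $P$, and therefore $v_Q(dx)\in\{0,-2\}$.
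\end{proof}

\section{Scaled Trace Forms of Higher Rank}\label{sec:trace}

This section extends the construction of \cite[Sections~2 and~5]{Han} from ideals to lattices. Let $\varphi$ be a regular symmetric bilinear form on an $L$-vector space $W$ of dimension $r$. Call a $B$-lattice $N\subseteq W$ \emph{self-dual} if
\[
N=\{w\in W\mid\varphi(w,N)\subseteq\Delta\}.
\]
By the definition of $\Delta$, this says that $\Tr_{L|K}\varphi$ is unimodular on the $A$-module $N$.

\begin{lem}\label{lem:lattice}
\begin{enumerate}[(a)]
\item If $\varphi$ has a self-dual lattice, then $v_Q(\det\varphi)+r\,v_Q(dx)$ is even for all finite $Q$.
\item For $c\in L^\times$, the form $r\times\qf c$ has a self-dual lattice if and only if $r\times\qf1$ is hyperbolic over $k(Q)$ for all finite $Q$ with $v_Q(c\,dx)$ odd.
\end{enumerate}
\end{lem}
\begin{proof}
Any lattice is self-dual at almost all $Q$, and its completions can be changed arbitrarily at finitely many $Q$. So a self-dual lattice exists if and only if, for each finite $Q$ with uniformizer $\pi$, the form $\pi^{v_Q(dx)}\varphi$ has a unimodular lattice over the completion at $Q$. Taking determinants gives (a).

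In (b) the local condition is clear if $v_Q(c\,dx)$ is even. Otherwise the local form is $r\times\qf{u\pi}$ with a unit $u$. If it has a unimodular lattice, it has a diagonalization with unit entries, and $r\times\qf{\bar u}$ is hyperbolic by (Q2). Conversely, if $r\times\qf1$ is hyperbolic over $k(Q)$, then the local form is hyperbolic, so it has a unimodular lattice.
\end{proof}

\begin{prop}\label{prop:construct}
For each totally positive $c\in L$ there are totally positive $a_1,\dots,a_n\in k$ with the following property. Let $r$ be a power of two such that
\begin{enumerate}[(i)]
\item $r\times\qf1$ is hyperbolic over $k(Q)$ whenever $v_Q(c\,dx)$ is odd, and
\item each $a_j$ is a sum of $r$ squares in $k$.
\end{enumerate}
Then $f^r$ has a symmetric spectral representation over $k[x]$.
\end{prop}
\begin{proof}
Write $\Tr_{L|K}\qf c\cong\qf{b_1,\dots,b_n}$. The $b_j\in K$ are totally positive. Choose $a\in k$ that is not a zero or pole of any $b_j$, and let $a_j=b_j(a)$.

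By (i), the form $r\times\qf c$ has a self-dual lattice $N$. It is a free $A$-module of rank $nr$. By (Q3) the trace form on $N$ is extended from a form $\psi$ over $k$, and $\psi\cong r\times\qf{b_1,\dots,b_n}$ over $K$. Comparing residue forms at $x-a$ and using (ii) and (Q1), we get
\[
\psi\cong r\times\qf{a_1,\dots,a_n}\cong nr\times\qf1 .
\]
So $N$ has an orthonormal basis. Multiplication by $t$ is a self-adjoint endomorphism of $N$ with characteristic polynomial $f^r$. Its matrix in this basis is the required representation.
\end{proof}

We call a totally positive $c\in L$ a \emph{definite scaling} if $\dv(c\,dx)$ is divisible by two. For $r=1$, condition (i) says exactly that $c$ is a definite scaling. For smooth plane curves the construction can be reversed.

\begin{prop}\label{prop:converse}
Assume that the affine curve $f=0$ is smooth. Let $T\in\Mat_{nr}A$ have characteristic polynomial $f^r$ and be self-adjoint for a form $\psi$ on $k^{nr}$ that is positive definite in all orderings. Then there is a form $\varphi$ of rank $r$ over $L$ that is positive definite in all orderings, has a self-dual lattice, and satisfies $\Tr_{L|K}\varphi\cong\psi\otimes K$. If $r$ is odd, $\det\varphi$ is a definite scaling.
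\end{prop}
\begin{proof}
The matrix $f(T)$ is nilpotent and self-adjoint for a definite form, so it is zero. By smoothness $B=A[t]/(f)$. Letting $t$ act by $T$ therefore makes $N=A^{nr}$ a $B$-lattice in the $L$-vector space $W=K^{nr}$. Define $\varphi$ by
\[
\Tr_{L|K}\bigl(u\,\varphi(w,w')\bigr)=\psi(uw,w')\qquad(u\in L,\ w,w'\in W).
\]
Since $T$ is self-adjoint, $\varphi$ is symmetric and $L$-bilinear. Its trace is $\psi\otimes K$. So $\varphi$ is positive definite and $N$ is self-dual. The last claim follows from Lemma~\ref{lem:lattice}(a) at the finite points and from Lemma~\ref{lem:unramified} at the others.
\end{proof}

\section{Definite Theta Characteristics}\label{sec:theta}

In this section $X$ is assumed to be geometrically integral, of genus $g$. Let $\bar X$ be its base change to $\bar k$ and $J$ the Jacobian of $\bar X$. Let $R\subseteq\bar k$ be a real closure of $k$. We say that a theta characteristic is \emph{definite over $R$} if it contains a divisor $D$ with $2D=\dv(c\,dx)$ for a sum of squares $c$ in $RL$. Then $D$ is fixed by the generator $\sigma$ of $\Gal(\bar k|R)$.

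Part (a) of the next lemma is the key step of \cite{Han}. For smooth plane curves over $\R$, parts (b) and (c) reflect the known description of the $2^g$ definite representations, see \cite{HV,PSV}.

\begin{lem}\label{lem:definite}
\begin{enumerate}[(a)]
\item There is a theta characteristic that is definite over $R$.
\item Every such $\theta$ satisfies $h^0(\theta)=0$.
\item There is a subspace $V\subseteq J[2]$ of dimension $g$ such that, for every such $\theta$, all elements of $\theta+V$ are definite over $R$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By Lemma~\ref{lem:unramified}, $\sigma$ fixes no ramification point. So $\dv(dx)=Z+\sigma Z-2H$ for some divisor $Z$ on $\bar X$. Choose $P\in X(R)$. Since $J(\bar k)$ is divisible, we can write $Z=(\deg Z)P+2Z'+\dv w$. Then $c=(w\,\sigma w)^{-1}$ is a sum of two squares in $RL$, and $\dv(c\,dx)$ is even.

(b) Suppose $h^0(D)>0$. As $D$ is fixed by $\sigma$, there is a nonzero $u\in RL$ with $\dv u+D\geq0$. The differential $u^2c\,dx$ is regular. So its trace $\Tr(u^2c)\,dx$ is a regular differential on $\PP^1$, hence zero. But $\Tr(u^2c)$ is totally positive in $R(x)$.

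(c) The involution $\sigma$ inverts all roots of unity, so it changes the sign of the Weil pairing on the rational $2$-adic Tate module of $J$. Both of its eigenspaces there are thus isotropic, hence of dimension $g$. It follows that $(1-\sigma)J[2^\infty]\cong(\Q_2/\Z_2)^g$. Let $V$ be the $2$-torsion subgroup of this group.

An element $\eta\in V$ is the class of a divisor $Z-\sigma Z$ with $2Z-2\sigma Z=\dv h$ for some function $h$. The product $h\,\sigma h$ is constant and a sum of two squares in the real field $RL$, so it is positive. After scaling $h$ it equals $1$. By Hilbert's Theorem~90, $h=w/\sigma w$ for some $w$. Put $D'=\sigma Z-Z+\dv w$. This divisor has class $-\eta=\eta$, and
\[
2D'=-\dv h+2\dv w=\dv(w\,\sigma w).
\]
So if $2D=\dv(c\,dx)$, then $2(D+D')=\dv(c\,w\,\sigma w\,dx)$, and $c\,w\,\sigma w$ is again a sum of squares.
\end{proof}

\begin{prop}\label{prop:two}
For any two real closures $R_1,R_2\subseteq\bar k$ of $k$ there is a theta characteristic that is definite over both.
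\end{prop}
\begin{proof}
Choose $\theta_j$ and $V_j$ for $R_j$ as in Lemma~\ref{lem:definite}. Then $h^0$ vanishes on $\theta_j+V_j$. By \eqref{eq:RM} the space $V_j$ is isotropic for $e_2$. Since it has dimension $g$, we get $V_j^\perp=V_j$. Let $\delta=\theta_2-\theta_1\in J[2]$. For $\eta\in V_1\cap V_2$, relation \eqref{eq:RM} gives
\[
e_2(\eta,\delta)\equiv h^0(\theta_1)+h^0(\theta_1+\eta)+h^0(\theta_2)+h^0(\theta_2+\eta)=0 .
\]
Hence $\delta\in(V_1\cap V_2)^\perp=V_1+V_2$. This means that $\theta_1+V_1$ meets $\theta_2+V_2$.
\end{proof}

\section{Two Obstructions}\label{sec:obstructions}

Call $f\in k[x,t]$ \emph{obstructed} if it is irreducible and real rooted, its total degree equals $\deg_tf$, the affine curve $f=0$ is smooth, and there is no definite scaling. By Proposition~\ref{prop:converse}, no odd power of an obstructed polynomial has a symmetric spectral representation. We write $f_x$ and $f_t$ for the partial derivatives of $f$.

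\begin{prop}\label{prop:three}
If $k$ has at least three orderings, there is an obstructed quartic over $k$.
\end{prop}
\begin{proof}
The sign characters $k^\times\to\{\pm1\}$ of three distinct orderings are independent. Indeed, the product of two of them is nontrivial, and the product of one or three takes the value $-1$ at $-1$. So there are $\alpha,\beta\in k$ whose signs in these orderings are $(+,+)$, $(+,-)$ and $(-,+)$. Replace $\alpha$ by $\alpha/(1+\alpha^2)$ and $\beta$ by $\beta+4/\beta$. Then $0<|\alpha|<1$ and $|\beta|\geq4$ in all orderings. Define
\[
p=(t^2-\beta^2)\bigl((t-\alpha)^2-4\bigr),\qquad q=(t+\alpha)^2-4,\qquad f=p-x^2q .
\]
The set of roots of $pq$ is $\Omega=\{\pm\beta,\ 2\pm\alpha,\ -2\pm\alpha\}$, and in each ordering
\[
-|\beta|<-2-|\alpha|<-2+|\alpha|<2-|\alpha|<2+|\alpha|<|\beta| .
\]
In particular $pq$ is squarefree. So $f$ is irreducible and defines a smooth affine curve.

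Let $R$ be a real closure of $k$. The polynomial $f(0,t)=p$ splits. For $0\neq a\in R$ we have $f(a,\pm\beta)<0<f(a,0)$, so $f(a,t)$ has four roots $\lambda_1<-|\beta|<\lambda_2<0<\lambda_3<|\beta|<\lambda_4$ in $R$. Thus $f$ is real rooted. Since $pq=a^2q^2$ is positive at these roots, we have more precisely
\begin{equation}\label{eq:roots}
\lambda_1<-|\beta|,\qquad|\lambda_2+2|<|\alpha|,\qquad|\lambda_3-2|<|\alpha|,\qquad|\beta|<\lambda_4 .
\end{equation}

With $y=xq$ we have $L=k(t,y)$, $y^2=pq$ and $dx=f_t\,dt/2y$. So $X$ has genus two, and the divisors of $dt/y$ and of $t-\beta$ are both congruent to the pole divisor of $t$ modulo two. Suppose that $c$ is a definite scaling. Then $cf_t(t-\beta)$ has an even divisor. The group $J[2]$ is generated by differences of Weierstrass points. Hence over $\bar k$ every function with even divisor is a square times a product of factors $t-w$ with $w\in\Omega$. An element of $L$ that becomes a square in $\bar kL$ lies in $k^\times L^{\times2}$. Therefore
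\[
cf_t=\mu u^2\prod_{w\in S}(t-w)
\]
for some $\mu\in k^\times$, $u\in L^\times$ and $S\subseteq\Omega$.

Fix $R$ and choose $a\neq0$ so that $c$ and $u$ have no zero or pole at the four points $(a,\lambda_j)$. At these points $c$ is positive and the sign of $f_t$ alternates. So an odd number of elements of $S$ lies between $\lambda_j$ and $\lambda_{j+1}$, for $j=1,2,3$. By \eqref{eq:roots}, $S$ contains exactly one element of each of the pairs
\[
\{-|\beta|,\,-2-|\alpha|\},\qquad\{-2+|\alpha|,\,2-|\alpha|\},\qquad\{2+|\alpha|,\,|\beta|\}.
\]
The set $S$ does not depend on the ordering. Our three orderings yield, in turn, the pairs
\[
\{2+\alpha,\ \beta\},\qquad\{\beta,\ -2-\alpha\},\qquad\{-2-\alpha,\ 2+\alpha\}.
\]
No set contains exactly one element of each of these.
\end{proof}

For Theorem~\ref{thm:main} the next proposition could be replaced by an example of the form $t^2-g(x)$. The condition on the total degree is needed for Theorem~\ref{thm:lax}.

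\begin{prop}\label{prop:hereditary}
If $k$ has a nonreal finite extension $E$ with $i\notin E$, there is an obstructed polynomial over $k$.
\end{prop}
\begin{proof}
Let $g_0\in k[t]$ be the product of $t^2+1$ and the minimal polynomial of a generator of $E|k$. It is monic and squarefree, of even degree $m$, and positive on every real closure $R$ of $k$. Put $a=\prod_{j=1}^{m-1}(t-j)$.

We first find $\varepsilon\in k^\times$ such that $g_0+\varepsilon a$ is squarefree and positive on every $R$. The function $|a/g_0|$ attains its maximum on $R$ at a critical point of $a/g_0$. The critical values are roots of a polynomial $T^s+\sum_{j<s}\gamma_jT^j\in k[T]$ that does not depend on $R$. So they are bounded in absolute value by $C=s+1+\sum\gamma_j^2$. Thus $\varepsilon=1/(lC)$ works for all large integers $l$.

The polynomial $g=g_0(g_0+\varepsilon a)$ is monic, squarefree and positive, of degree $2m$, and $g(j)=g_0(j)^2$ for $1\leq j<m$. Choose $b\in k[t]$ of degree $m$ with leading coefficient $2$ and $b(j)=(-1)^jg_0(j)$ for $1\leq j<m$. Then $a$ divides $b^2-g$. Define
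\[
y=ax+b,\qquad f=\frac{y^2-g}{3a}=\frac13\Bigl(ax^2+2bx+\frac{b^2-g}{a}\Bigr).
\]
This polynomial is monic of degree $m+1$ in $t$ and has total degree $m+1$. It is irreducible, because $a$ and $b$ are coprime and $g$ is not a square. We have $f_x=2y/3$. At a singular point of the affine curve we would get $y=0$, and then $g=g'=0$ from $3af=y^2-g$. So the curve is smooth.

Let $R\supseteq k$ be any real closed field and specialize $x$ to an element of $R$. Then $y$ becomes a polynomial of degree $m$ in $t$ whose signs at $-\infty,1,\dots,m-1,+\infty$ alternate, starting with $+$. So it has roots
\[
z_1<1<z_2<2<\dots<m-1<z_m .
\]
At $z_l$ the value $f=-g/3a$ has sign $(-1)^{l+1}$. As $m+1$ is odd, $f$ has $m+1$ roots $\lambda_0<z_1<\lambda_1<\dots<z_m<\lambda_m$ in $R$. Hence $f$ is real rooted. At $\lambda_l$ both $f_t$ and $y$ have sign $(-1)^l$. This shows that $f_t/f_x$ is totally positive in $L=k(t,y)$.

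Suppose that $c$ is a definite scaling. Then $c'=cf_t/f_x$ is totally positive, and $c'dt=-c\,dx$ has an even divisor. On the smooth affine curve $y^2=g(t)$ the differential $dt/y$ has no zeros or poles, so $c'y$ has even order at all its points. Taking the norm to $k(t)$ we obtain
\[
-g\Nm(c')=\Nm(c'y)=-dw^2\qquad\text{with }d\in k^\times,\ w\in k(t)^\times .
\]
Both $g$ and $\Nm(c')$ are totally positive, hence so is $d$. Moreover $-d=\Nm(c'y/w)=u^2-gv^2$ for some $u,v\in k(t)$. At a prime factor of $g$ the terms $u^2$ and $gv^2$ have values of different parity, so $-d$ is a square in the residue field. Thus $-d$ is a square in $k(i)$ and in $E$. The first statement forces $d\in k^{\times2}$, and then the second gives $i\in E$. This is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The conditions in Theorem~\ref{thm:main} are necessary by Propositions~\ref{prop:three} and~\ref{prop:hereditary}. For the converse we need the structure of the Galois group, which goes back to Becker \cite{Bec}. We include the argument.

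\begin{lem}\label{lem:galois}
Let $k$ be hereditarily Pythagorean with at most two orderings.
\begin{enumerate}[(a)]
\item $k$ is the intersection of its real closures in $\bar k$.
\item There are real closures $R_1,R_2\subseteq\bar k$ such that every finite extension $k_1$ of $k$ in $R_1\cap R_2$ has odd degree, and every ordering of $k_1$ is induced by $R_1$ or $R_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G=\Gal(\bar k|k)$ and $U=\Gal(\bar k|k(i))$. The fixed field of an element $\gamma\in G\setminus U$ does not contain $i$. So all its finite subextensions are real, and it is real itself. Hence the closed subgroup generated by $\gamma$ contains an involution $\tau$. Since $\gamma$ commutes with $\tau$, it acts on the real closure of $k$ fixed by $\tau$. This action is trivial, so $\gamma=\tau$. Thus $G\setminus U$ consists of involutions. It generates $G$, which proves (a).

Fix $\sigma\in G\setminus U$. For $u\in U$ we have $(u\sigma)^2=1$, so $\sigma$ acts on $U$ by inversion and $U$ is abelian. Two involutions $u\sigma$ and $u'\sigma$ are conjugate if and only if $u\equiv u'$ modulo $U^2$. By Artin--Schreier theory, conjugacy classes of involutions correspond to orderings. Hence $U/U^2$ is generated by a single element $u$. Let $R_1$ and $R_2$ be the fixed fields of $\sigma$ and $u\sigma$.

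For $k_1$ as in (b), the group $U_1=\Gal(\bar k|k_1(i))$ contains $u$. So every element of the finite abelian group $U/U_1$ is a square, and its order $[k_1:k]$ is odd. It follows that $U_1\cap U^2=U_1^2$, so $u$ also generates $U_1/U_1^2$. Every involution in $\Gal(\bar k|k_1)$ is therefore conjugate in that group to $\sigma$ or $u\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be as in Lemma~\ref{lem:galois} and let $f$ be irreducible and real rooted. By part (a) of the lemma, totally positive elements of $k$ are squares. In view of Proposition~\ref{prop:construct} with $r=1$, it suffices to find a definite scaling.

Again by (a), $f(a,t)$ splits over $k$ for all $a\in k$. So $X$ has infinitely many $k$-rational points, and in particular it is geometrically integral. Take $R_1,R_2$ as in (b), and let $\theta$ be definite over both by Proposition~\ref{prop:two}. The stabilizer of $\theta$ in $\Gal(\bar k|k)$ is open, and its fixed field $k_1$ lies in $R_1\cap R_2$. Since $X$ has a rational point, $\theta$ contains a divisor $D$ defined over $k_1$. Thus
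\[
2D=\dv(c_1\,dx)\qquad\text{for some }c_1\in k_1L .
\]
We scale $c_1$ so that it takes the value $1$ at some point $P\in X(k)$.

Since $\theta$ is definite over $R_j$, the function $c_1$ is a constant of $R_j$ times a sum of squares in $R_jL$. Evaluation at $P$ shows that the constant is positive. By (b), every ordering of $k_1L$ extends to $R_1L$ or to $R_2L$. So $c_1$ is totally positive in $k_1L$, and hence $c=\Nm_{k_1L|L}(c_1)$ is totally positive in $L$. Finally, the divisor
\[
\dv(c\,dx)=2\Nm_{k_1|k}(D)-\bigl([k_1:k]-1\bigr)\dv(dx)
\]
is even, because $[k_1:k]$ is odd.
\end{proof}

\begin{rem}\label{rem:nonreal}
Over a nonreal field $k$ every monic polynomial is vacuously real rooted. All of them have symmetric spectral representations if and only if $\operatorname{char}k\neq2$ and $i\in k$. Indeed, a representation of $t^2-x$ gives $x=u^2+v^2$ in $k[x]$, which forces both conditions. For the converse use Euler's form on $A[t]/(f)$, which sends $(u,v)$ to the coefficient of $t^{n-1}$ in $uv\bmod f$. Its Gram matrix has ones on the antidiagonal and zeros above it. By (Q3) it is congruent to its value at $x=0$. This value is a sum of hyperbolic planes and at most one copy of $\qf1$, hence isometric to $n\times\qf1$. Multiplication by $t$ is self-adjoint, and we conclude as before.
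\end{rem}

\section{Powers over Arbitrary Real Fields}\label{sec:powers}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $f$ be irreducible and real rooted. We apply Proposition~\ref{prop:construct} with $c=1$. The finitely many $Q$ with $v_Q(dx)$ odd are nonreal by Lemma~\ref{lem:unramified}. So by (Q1), conditions (i) and (ii) hold for all large powers of two.

If $p$ is finite, they hold for $r=\nu$. To see (i), write $k(Q)=k[x]/(g)$ with $g$ monic. Then $g$ has no root in any real closure, so it is a sum of $\nu$ squares in $K$. Clearing denominators and reducing modulo $g$ shows that $\nu\times\qf1$ is isotropic over $k(Q)$, hence hyperbolic. For (ii), a totally positive element of $k$ is a sum of $\nu$ squares in $K$, and by specialization also in $k$.

Now let $r$ be an exponent and let $g\in k[x]$ be totally positive in $K$. Then $t^2-g$ is real rooted. Let $M$ be a symmetric spectral representation of $(t^2-g)^r$. The matrix $M^2-gI$ is symmetric and nilpotent, so $M^{\mathsf T}M=gI$. Hence $2r\times\qf{1,-g}$ is hyperbolic over $K$. By (Q1), so is $s\times\qf{1,-g}$, where $s$ is the largest power of two dividing $2r$. Therefore $g$ is a sum of $s$ squares in $K$. Every totally positive element of $K$ is a square times such a $g$, so $p\leq s$. Thus $p$ is finite and $\nu$ divides $2r$.
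\end{proof}

Together with Proposition~\ref{prop:three}, this shows that the exponents for a hereditarily Pythagorean field with more than two orderings are exactly the even numbers.

\section{Number Fields}\label{sec:number}

For a quadratic extension of the ground field with automorphism $\sigma$, we call $\Nm(D)=D+\sigma D$ the \emph{norm} of a divisor or divisor class $D$.

\subsection*{The canonical class of a $p$-adic curve}
The next proof combines two known ingredients, whose short proofs we repeat. One is the cup product formula \eqref{eq:cup} of Poonen and Rains \cite{PR}. The other is Kramer's description of local norms \cite[Proposition~7]{Kram}, given there for elliptic curves.

\begin{lem}\label{lem:local}
Let $E$ be a finite extension of $\Q_p$ and $Y$ a smooth projective geometrically integral curve over $E$ with a closed point of odd degree. For every quadratic extension $E'|E$, the canonical class $\omega\in\Pic Y$ is the norm of a class in $\Pic Y_{E'}$.
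\end{lem}
\begin{proof}
Let $E_1|E$ have odd degree, and suppose that $\omega$ becomes a norm for $E_1E'|E_1$. Pushing forward to $Y$ shows that $[E_1:E]\,\omega$ is a norm for $E'|E$. Since $2\omega$ is a norm, so is $\omega$. We may therefore assume that $Y$ has a rational point $P$. Then every Galois invariant divisor class is rational, over $E$ and over $E'$.

Let $g$ be the genus, $J$ the Jacobian and $\Gamma=\Gal(\bar E|E)$. Choose a theta characteristic $\theta$ over $\bar E$ and put
\[
u=\theta-(g-1)P\in J(\bar E),\qquad z_\gamma=\gamma\theta-\theta=\gamma u-u\in J[2]\qquad(\gamma\in\Gamma).
\]
Define $q\colon J[2]\to\F_2$ by $q(\eta)=h^0(\theta+\eta)+h^0(\theta)$. By \eqref{eq:RM} and the Galois invariance of $h^0$,
\[
q(\eta+\eta')=q(\eta)+q(\eta')+e_2(\eta,\eta'),\qquad q(\gamma\eta)=q(\eta)+e_2(z_\gamma,\gamma\eta).
\]
Hence every cocycle $\xi\colon\Gamma\to J[2]$ satisfies
\[
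q(\xi_{\gamma\delta})=q(\xi_\gamma)+q(\xi_\delta)+e_2(z_\gamma+\xi_\gamma,\gamma\xi_\delta).
\]
In cohomology this reads
\begin{equation}\label{eq:cup}
z\cup\xi=\xi\cup\xi\in H^2(E,\F_2)\qquad\text{for all }\xi\in H^1(E,J[2]).
\end{equation}

Let $\chi\colon\Gamma\to\{\pm1\}$ be the character of $E'$ and $J'$ the twist of $J$ by $\chi$. It is principally polarized, and $J'[2]=J[2]$ with the same Weil pairing. By Tate's local duality \cite[Chapter~I, \S\S3 and~6]{Mil}, the image of the Kummer map $J'(E)\to H^1(E,J[2])$ is its own annihilator for the cup product. By \eqref{eq:cup}, the class $z$ annihilates this image, so it belongs to it. Thus there is $u'\in J(\bar E)$ with
\[
z_\gamma=\chi(\gamma)\gamma u'-u'\qquad\text{for all }\gamma\in\Gamma .
\]
Put $w=u-u'$. Then $\gamma w=w$ if $\chi(\gamma)=1$, and $\gamma w=u+u'$ if $\chi(\gamma)=-1$. So $w\in J(E')$ and $\Nm(w)=2u$. It follows that $\omega=\Nm(w+(g-1)P)$.
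\end{proof}

\subsection*{Fourth powers}
We pass from local to global by approximation, in the spirit of Pourchet's proof of the five squares theorem for $\Q[x]$ \cite{Pou}.

\begin{prop}\label{prop:four}
The number $4$ is an exponent for every real number field $k$.
\end{prop}
\begin{proof}
Let $f$ be irreducible and real rooted, and let $k_0$ be the algebraic closure of $k$ in $L$. We regard $X$ as a geometrically integral curve over the number field $k_0$. Let $S$ be the set of real and dyadic places of $k_0$. For an integer $m$ put
\[
V_m=\{c\in L^\times\mid Z(c):=\dv(c\,dx)+2mH\geq0\}\cup\{0\}.
\]
This is a finite-dimensional vector space over $k_0$. For $v\in S$ with completion $E$, let $U_v$ be the set of nonzero $c\in V_m\otimes_{k_0}E$ such that
\begin{enumerate}
\item the divisor $Z(c)$ on $X_E$ is reduced and all its points have even degree over $E$,
\item if $v$ is real, then $c\geq0$ on $X(E)$ wherever it is defined.
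\end{enumerate}

The set $U_v$ is open in the $v$-adic topology. Indeed, the reduced divisors $Z(c)$ form a finite \'etale family, so their isomorphism type over $E$ is locally constant. If $v$ is real and $c\in U_v$, then $Z(c)$ has no real points. So for $c'$ near $c$ the function $c'/c$ is close to $1$ on the compact set $X(E)$, and (2) persists.

We claim that $U_v$ is nonempty for all large $m$. If $v$ is dyadic and $X_E$ has no point of odd degree, any reduced member of the linear system will do. In the other cases there are a quadratic extension $E'|E$, a function $c_0$ on $X_E$ and a divisor $D$ on $X_{E'}$ with
\[
\dv(c_0\,dx)=\Nm(D).
\]
For dyadic $v$ this is Lemma~\ref{lem:local}. For real $v$ it holds with $c_0=1$ by Lemma~\ref{lem:unramified}.

For large $m$ the divisor $D+mH$ is very ample. Regard $H^0(X_{E'},D+mH)$ as a vector space over $E$. Its extension to $\bar E$ consists of the pairs of sections of $D+mH$ and of $\sigma D+mH$. The pairs with reduced and disjoint zero divisors form a nonempty Zariski open set, which has an $E$-point. So there is a function $w$ on $X_{E'}$ such that $\dv w+D+mH$ is effective, reduced and disjoint from its conjugate. For $c=c_0\,w\,\sigma w$ the divisor $Z(c)$ is the norm of this divisor. It is reduced, and all its residue fields contain $E'$. If $v$ is real, $c=w\,\sigma w$ is nonnegative. This proves the claim.

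Fix a large $m$. By weak approximation there is $c\in V_m$ that lies in $U_v$ for all $v\in S$. By (2) and the Artin--Lang Theorem, $c$ is totally positive. Let $Q$ be a point with $v_Q(c\,dx)$ odd. Then $Q$ occurs in $Z(c)$. By (1), the number field $k(Q)$ has no real place, and all its dyadic completions have even degree over $\Q_2$. So the quaternion algebra $(-1,-1)$ splits at every place of $k(Q)$, hence over $k(Q)$. Its norm form $4\times\qf1$ is therefore hyperbolic over $k(Q)$. Finally, totally positive elements of $k$ are sums of four squares by the Hasse--Minkowski Theorem. So Proposition~\ref{prop:construct} applies with $r=4$.
\end{proof}

\subsection*{Smaller powers}
We use a theorem of Mazur and Rubin \cite[Corollary~1.10]{MR}: over a number field with a real embedding, an elliptic curve without rational points of order two has a quadratic twist whose group of rational points is trivial.

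\begin{prop}\label{prop:sharp}
Over every real number field $k$ there is a real rooted $f$ with $\deg_tf=3$ and total degree $3$ such that $f^r$ has no symmetric spectral representation if $r=2$ or $r$ is odd.
\end{prop}
\begin{proof}
Choose a monic irreducible cubic $h\in k[u]$ with three real roots at every real place, for example by using a cyclic cubic field not contained in $k$. By the theorem just quoted we can rescale the roots of $h$ so that the elliptic curve $-y^2=h(u)$ has no $k$-point except the origin. By weak approximation we can then translate $u$ so that the roots satisfy $u_1<0<u_2<u_3$ at every real place. In particular $h(0)$ is totally positive.

Let $X$ be the elliptic curve $y^2=h(u)$. In the coordinates $x=u/y$ and $t=1/y$ its equation is
\[
f=\frac{t^3h(x/t)-t}{h(0)} ,
\]
and this affine curve is smooth. For real $a\neq0$ the cubic $y^2-h(ay)$ is negative at $0$ and positive at $u_1/a$ and $u_2/a$, so its roots are real. The roots of $f(0,t)$ are real as well. Thus $f$ is real rooted. We compute
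\[
dx=\kappa\,\frac{du}{y},\qquad\kappa=1-\frac{uh'(u)}{2h(u)} .
\]
At any real place $\kappa$ takes both signs on $X(\R)$. It is positive for $u$ slightly less than $u_2$, and it tends to $-1/2$ for $u\to\infty$.

We claim that there is no totally positive $c\in L$ such that $\dv(c\,dx)$ is the norm of a divisor $D$ on $X_{k(i)}$. Otherwise $\dv(c\kappa)=D+\sigma D$. The class of $D$ is then a point $P\in X(k(i))$ with $\sigma P=-P$, that is, a $k$-point of $-y^2=h(u)$. So $P$ is the origin and $D=\dv w$ for some $w$. Then $c\kappa$ is a constant multiple of $w\,\sigma w$, and $\kappa$ cannot take both signs. This proves the claim.

Suppose that $f^r$ has a symmetric spectral representation, and let $\varphi$ be the form given by Proposition~\ref{prop:converse}. If $r$ is odd, there is a definite scaling. This contradicts the claim, because even divisors are norms.

Let $r=2$ and write $\varphi\cong\qf{c,cd}$ with $c,d$ totally positive. By Lemmas~\ref{lem:lattice}(a) and~\ref{lem:unramified} the divisor of $d$ is even. Since $X(k)$ has no point of order two, we may take $d\in k$ after changing it by a square. Now
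\[
6\times\qf1\cong\Tr_{L|K}\varphi\cong\qf{1,d}\otimes\Tr_{L|K}\qf c ,
\]
and comparing determinants shows that $d^3$ is a square. So $\varphi\cong2\times\qf c$. By Lemmas~\ref{lem:lattice}(b) and~\ref{lem:unramified}, we have $i\in k(Q)$ whenever $v_Q(c\,dx)$ is odd. Hence $\dv(c\,dx)$ is a norm from $k(i)$, again contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
The first statement follows from Propositions~\ref{prop:four} and~\ref{prop:sharp}. Multiples of exponents are exponents. The polynomial $x^2+7$ is not a sum of four squares in $\Q(x)$, since $\Q(\sqrt{-7})$ embeds into $\Q_2$, where $4\times\qf1$ is anisotropic. So $\nu\geq8$ for $k=\Q$, and by Theorem~\ref{thm:powers} every exponent for $\Q$ is a multiple of $4$.
\end{proof}

\section{Hyperbolic Forms}\label{sec:hyperbolic}

\begin{proof}[Proof of Theorem~\ref{thm:lax}]
After a linear change of variables over $k$ we may assume $e=(0,0,1)$. Then $F\mapsto f=F(x,1,t)$ is a bijection between the hyperbolic forms of degree $n$ and the real rooted polynomials whose total degree and degree in $t$ are both $n$. Here the condition at $y=0$ holds because having only real roots is a closed condition on monic polynomials.

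Hanselka's degree bound \cite[Proposition~6.1]{Han} holds for every valuation with real residue field, in particular for the degree valuation of $k(x)$. It says that a symmetric matrix $M$ over $k[x]$ has entries of degree at most one if the total degree of $\det(tI-M)$ equals the size of $M$. So a symmetric spectral representation of $f^r$ has the form $M_1x+M_0$, and
\[
F^r=\det(Iz-M_1x-M_0y).
\]
Conversely, a pencil with determinant $F^r$ and $\Lambda(e)=I$ gives a symmetric spectral representation of $f^r$. Thus (a) follows from Theorem~\ref{thm:main}, and (c) follows from Propositions~\ref{prop:four} and~\ref{prop:sharp}.

For (b), let $f$ be obstructed as in Proposition~\ref{prop:three} or~\ref{prop:hereditary}, and let $F$ be its homogenization. Suppose that $F$ is proportional to $\det(M_1x+M_2y+M_3z)$ with symmetric matrices $M_j$ over $k$ and $M_3$ positive definite in all orderings. Then $T=-M_3^{-1}(M_1x+M_2)$ has characteristic polynomial $f$ and is self-adjoint for the form given by $M_3$. Proposition~\ref{prop:converse} yields a definite scaling, which is a contradiction.
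\end{proof}

\end{document}
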